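\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\cF{{\mathcal F}}
\def\om{\omega}
\def\de{\delta}
\def\var{\varepsilon}

\begin{document}

\title[Pairwise versus complete synchronization]{Pairwise versus complete
synchronization in large random networks under Markov perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A network driven by extrinsic noise is synchronized if all of its
trajectories merge. What can usually be verified is much less, namely that
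two given trajectories approach each other. This paper shows that the
second property forces the first, at nearly the same speed, for arbitrary
local rules with independent extrinsic noise at the nodes. No monotonicity
is assumed. On every bounded-degree network with $N$ nodes, if changing one
node causes bounded total damage on average, then all trajectories merge in
$O(\log^2N)$ steps, where counting the initial states gives $O(N)$. Under
Dobrushin's condition the optimal order $\log N$ is obtained. On $\Z^d$,
pairwise synchronization at rate $o(n^{-d})$ is equivalent to complete
synchronization at an exponential rate. Consequently, on tori either some
pair of trajectories needs a time linear in the side length to merge, or
all trajectories merge in logarithmic time. Synchronization of this kind
survives intrinsic noise of size $\var$ at every node: a fraction
$O(\var)$ of the nodes is desynchronized, whatever the size of the network,
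and on $\Z^d$ there is a unique, exponentially attracting invariant
distribution. As an example, the synchronization threshold of Kauffman's
automaton with redrawn rules is identified with that of oriented
percolation.
\end{abstract}

\maketitle

\section{Introduction}

Two kinds of randomness act on a network of interacting units.
{\em Extrinsic\/} noise is shared by all copies of the network and may
bring them into the same state. {\em Intrinsic\/} noise acts on each copy
separately and drives the copies apart. For a finite state space, Berger,
Qian, Wang and Yi \cite{BQWY}, building on \cite{HQWYY}, proved that
synchronization by extrinsic noise survives small intrinsic noise: the
perturbed network has a unique attracting invariant distribution, and
independent copies agree most of the time. Their hypothesis is that all
trajectories merge, which on a finite space is equivalent to the merging of
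any two \cite[Lem.~2.5]{BQWY}.

Both facts are tied to a fixed state space. A gene network or a lattice
system with $N$ nodes has exponentially many states, and every node makes
errors of its own. Experiments on ``damage spreading'' \cite{DP,DS,NR} and
proofs by path coupling \cite{BD} compare two trajectories whose initial
states are chosen in advance. They leave open what happens to the worst
initial state, which depends on the noise. This paper shows that two
trajectories nevertheless decide the matter, and deduces a stability theory
whose constants do not depend on $N$.

Let $A$ be a finite set with $a\ge2$ elements, and $V$ a finite or
countable set of nodes. Each $v\in V$ has a set $\partial v\subset V$ of
inputs. For some $K\ge2$, every node has at most $K$ inputs and is an input
of at most $K$ nodes. The extrinsic noise is a family $\om=(\om_{v,n})$ of
{\em independent\/} random maps $\om_{v,n}:A^{\partial v}\to A$, indexed by
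nodes and times. Their laws are arbitrary and may depend on $v$ and $n$.
Call these data a {\em network}, and define random maps of $A^V$ by
$$
(T_nx)(v)=\om_{v,n}(x|_{\partial v})\,,\qquad
T_{m,n}=T_{n-1}\circ\cdots\circ T_m\quad\forall m\le n\,,
$$
with $T_{m,m}$ the identity. Examples include probabilistic cellular
automata, heat-bath dynamics updated in sweeps, and probabilistic Boolean
networks whose genes select their functions independently \cite{SD}. The
{\em damage\/} $D(x,y)$ is the number of nodes at which $x$ and $y$ differ.
If $N:=\#V<\infty$, the {\em synchronization time\/} is
$$
\tau=\inf\{n: T_{0,n}\text{ is a constant map}\}\,.
$$
The first main result requires no rate of convergence. It says that a
maximum over initial states can be moved inside an expectation.

\begin{thmx}\label{thmA}
Consider any family of finite networks with the same $A$ and $K$. If
$$
\lim_{n\to\infty}\ \sup\ \frac1N\,\max_{x,y}\,
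\E\,D(T_{m,m+n}x,T_{m,m+n}y)=0\,,
$$
where the supremum is over all members of the family and all $m$, then also
$$
\lim_{n\to\infty}\ \sup\ \frac1N\,
\E\,\max_{x,y}D(T_{m,m+n}x,T_{m,m+n}y)=0\,.
$$
\end{thmx}

For a quantitative result, define the {\em susceptibility\/} of a network
as the largest expected total damage caused by changing one node,
$$
\chi=\sup_m\ \sup_{D(x,y)=1}\ \sum\nolimits_{n\ge m}
\E\,D(T_{m,n}x,T_{m,n}y)\,.
$$
Finiteness of $\chi$ is the hypothesis of path coupling for the Hamming
distance, with any number of steps allowed; see Lemma \ref{lem21}. A
classical sufficient condition involves the influences
$$
\alpha(v,w)=\sup\nolimits_n\max\bigl\{\P\{\om_{w,n}(z)\ne\om_{w,n}(z')\}:
z,z'\in A^{\partial w}\text{ differ only at }v\bigr\}\,,
$$
where $\alpha(v,w)=0$ for $v\notin\partial w$. Say that {\em Dobrushin's
condition\/} holds if all row and column sums of $\alpha$ are at most some
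$\lambda<1$. In this case $\chi\le1/(1-\lambda)$.

Intrinsic noise is modelled as follows. Let the {\em error set\/} $E$
contain each pair $(v,n)$ independently with probability $\var$,
independently of $\om$. A process $(Y_n)_{n\ge0}$ in $A^V$ is an
{\em $\var$-perturbed trajectory\/} if
$$
Y_{n+1}(v)=\om_{v,n}(Y_n|_{\partial v})\quad\forall (v,n)\notin E\,.
$$
Nothing is assumed about $Y_0$ or about the values written at errors. In
particular they may depend on the future of $\om$, as the Markov
perturbations of \cite{BQWY} may.

\begin{thmx}\label{thmB}
For a finite network with $\chi<\infty$ there exist $C,c>0$, depending only
on $a$, $K$ and an upper bound for $\chi$, with the following properties:
\begin{enumerate}
\item all trajectories merge quickly, that is,
$$
\P\{\tau>n\}\le\E\max_{x,y}D(T_{0,n}x,T_{0,n}y)\le CNe^{-c\sqrt n}
\quad\forall n\ge0\,,
$$
and $\E\,\tau\le C(1+\log N)^2$;
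\item the response to intrinsic noise is linear, that is, any two
$\var$-perturbed trajectories $Y,Y'$, each with its own error set, satisfy
$$
\limsup_{n\to\infty}\frac1n\sum\nolimits_{j=0}^{n-1}
\frac{\E\,D(Y_j,Y_j')}{N}\le C\var\quad\forall\var\in[0,1]\,.
$$
\end{enumerate}
Moreover, under Dobrushin's condition $\P\{\tau>n\}\le CNe^{-cn}$ for all
$n$, with $C,c>0$ depending only on $a$, $K$ and $\lambda$.
\end{thmx}

The order $\log N$ cannot be improved, as isolated nodes that are reset at
a constant rate show. The usual route from path coupling to the merging of
all trajectories is a union bound over $a^N$ states, which gives
$\E\,\tau=O(N)$. Better bounds are standard for monotone rules, where two
extremal trajectories enclose all others \cite{PW}. For other rules they
have come from bounding chains or envelopes, which record a set of possible
values at each node \cite{BMM,HS,Hu}. These require stronger hypotheses,
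for a reason illustrated in Section \ref{sec7}.

On lattices the picture is complete. A {\em lattice network\/} has
$V=\Z^d$ and $\partial v=v+\{-r,\ldots,r\}^d$ with $r\ge1$, and its maps
$\om_{v,n}$, $n\in\Z$, are identically distributed. Let
\begin{align*}
u(n)&=\sup\nolimits_{x,y}\P\bigl\{(T_{0,n}x)(0)\ne(T_{0,n}y)(0)\bigr\}\,,\\
U(n)&=\P\bigl\{(T_{0,n}x)(0)\ne(T_{0,n}y)(0)\text{ for some }x,y\bigr\}\,.
\end{align*}
The same rules define a network on the torus $(\Z/L\Z)^d$, $L>2r$. Denote
its synchronization time by $\tau_L$. Let $\sigma_L\le\infty$ be the least
$n$ such that $\P\{T_{0,n}x=T_{0,n}y\}\ge1/2$ for each pair $x,y$ of its
states.

\begin{thmx}\label{thmC}
For every lattice network the following statements are equivalent:
\begin{enumerate}
\item $\liminf_{n\to\infty}n^du(n)=0$;
\item $\liminf_{L\to\infty}\sigma_L/L=0$;
\item $\chi<\infty$;
\item $U(n)\le Ce^{-cn}$ for some $C,c>0$ and all $n$;
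\item $\E\,\tau_L\le C\log L$ for some $C>0$ and all large $L$.
\end{enumerate}
\end{thmx}

Statements (i)--(iii) concern two trajectories, whereas (iv) and (v)
concern all of them. For monotone systems $u=U$, and the jump from
$o(n^{-d})$ to exponential decay goes back to Holley \cite{Ho}; see also
\cite{AH}. The new step is (iii)$\Rightarrow$(iv). Bernard, Chanal and
Krauth \cite{BCK} argued, from simulations of spin glasses and hard
spheres, that damage spreading is the real obstacle to the merging of all
trajectories. Theorem \ref{thmC} proves a precise form of this principle
for every lattice network. Statement (iv) also makes the stationary law a
finitary factor of the noise with exponential tails. Such codings were
known for monotone dynamics \cite{BS}, under high noise \cite{HS}, and for
Markov random fields with strong spatial mixing \cite{Sp}.

The last main result carries the stability theory of \cite{BQWY} over to
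infinitely many nodes. Let $\theta$ be the time shift,
$(\theta\om)_{v,n}=\om_{v,n+1}$. A {\em Markov perturbation of size
$\var$\/} of a lattice network is a family of probability vectors
$Q_v(\om,z)$ on $A$, where $v\in\Z^d$ and $z\in A^{\partial v}$, that are
measurable in $\om$ and give mass at least $1-\var$ to $\om_{v,0}(z)$.
Given $\om$, it defines a Markov chain in which the nodes update
independently, $Y_{n+1}(v)$ having law $Q_v(\theta^n\om,Y_n|_{\partial v})$.
Write $P_\var(n,\om)q$ for the law of $Y_n$ when $Y_0$ has law $q$. An
{\em invariant distribution\/} is a measurable family of laws $p(\om)$ with
$P_\var(1,\om)p(\om)=p(\theta\om)$ for a.e.\ $\om$. For finite
$\Lambda\subset\Z^d$, let $|q-q'|_\Lambda$ be the total variation distance
between the marginals of $q$ and $q'$ on $\Lambda$.

\begin{thmx}\label{thmD}
Let a lattice network satisfy the conditions of Theorem \ref{thmC}. Then,
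for a.e.\ $\om$, the nodewise limit $J(\om)=\lim_{n\to\infty}T_{-n,0}x$
exists and is the same for all $x$. There exist $\var_0,C,c>0$ such that
every Markov perturbation of size $\var\le\var_0$ has an a.e.\ unique
invariant distribution $p_\var$, and for every finite $\Lambda$,
\begin{enumerate}
\item $p_\var$ is pull-back and forward attracting, that is, for a.e.\
$\om$ and all large $n$,
$$
\sup\nolimits_q\bigl(|P_\var(n,\theta^{-n}\om)q-p_\var(\om)|_\Lambda+
|P_\var(n,\om)q-p_\var(\theta^n\om)|_\Lambda\bigr)\le e^{-cn}\,;
$$
\item $\E\,|p_\var(\om)-\de_{J(\om)}|_\Lambda\le C\var\,\#\Lambda$;
\item for a.e.\ $\om$, any two copies $Y,Y'$ of the chain satisfy
$$
\limsup_{n\to\infty}\frac1n\sum\nolimits_{j=0}^{n-1}
\P\bigl\{Y_j|_\Lambda\ne Y_j'|_\Lambda\,\big|\,\om\bigr\}
\le C\var\,\#\Lambda\,.
$$
\end{enumerate}
\end{thmx}

Given Theorem \ref{thmC}(iv), this follows from a block argument of a
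familiar kind; compare the treatment of noisy nilpotent automata in
\cite{MST}.

The idea behind Theorems \ref{thmA}--\ref{thmC} is simple to describe. A
trajectory can keep its damage alive only if its present state carries
information about future noise. That information is bounded by the entropy
of the state given the past noise, and it can be spent only once. As the
damage shrinks, so does the entropy that remains. The estimate for a single
step is the information bound on selection bias of Russo and Zou
\cite{RZ}. Here it is iterated in time and closed by Fano's inequality.

Two limitations should be noted. It is not decided whether $\log^2N$ can be
replaced by $\log N$ in Theorem \ref{thmB}(i) for every network. Also, the
proofs use the independence of the extrinsic noise across nodes, so they do
not cover networks driven by a single global switch alone.

Section \ref{sec2} collects preliminary estimates. Section \ref{sec3}
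proves Theorem \ref{thmA} and the two numbered parts of Theorem \ref{thmB},
and Section \ref{sec4} treats Dobrushin's condition. Theorems \ref{thmC}
and \ref{thmD} are proved in Sections \ref{sec5} and \ref{sec6}. Section
\ref{sec7} gives an application and shows that two of the hypotheses cannot
be dropped.

\section{Basic properties of networks}\label{sec2}

This section records two estimates for a fixed pair of trajectories, and
two facts about entropy. Throughout, note that $D(T_nx,T_ny)\le KD(x,y)$.
For $x,y$ with $D(x,y)<\infty$ write
$$
Z_{n,\ell}(x,y)=D(T_{n,n+\ell}x,T_{n,n+\ell}y)\,,\qquad
G_{n,\ell}(x,y)=\E\,Z_{n,\ell}(x,y)\,.
$$

\begin{lemma}\label{lem21}
If $\chi\le\chi_0<\infty$ and $\ell=\lceil\chi_0\log(4\chi_0)\rceil$, then
\begin{equation}\label{contr}
G_{n,\ell}(x,y)\le\tfrac14D(x,y)\quad\forall n,x,y\,.
\end{equation}
Conversely, if for some $\ell$ inequality {\rm(\ref{contr})} holds whenever
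$D(x,y)=1$, then $\chi\le2K^\ell$.
\end{lemma}

\begin{proof}
Joining $x$ to $y$ by changes of single nodes shows that
$\sum_{j\ge0}G_{n,j}(x,y)\le\chi_0D(x,y)$. Let
$S_j=\sum_{i\ge j}G_{n,i}(x,y)$. Applying the same bound to the states at
time $n+j$, which are independent of later noise, gives
$S_j\le\chi_0G_{n,j}(x,y)$. Thus $S_{j+1}\le(1-1/\chi_0)S_j$, and
$G_{n,\ell}\le S_\ell\le\chi_0e^{-\ell/\chi_0}D(x,y)$.

For the converse, (\ref{contr}) extends to all $x,y$ by the triangle
inequality. Iterating it yields
$\chi\le\sum_{j\ge0}4^{-j}\sum_{i<\ell}K^i\le2K^\ell$.
\end{proof}

The next lemma uses locality. Its point is that the error term is
proportional to the initial damage rather than to $N$.

\begin{lemma}\label{lem22}
For all $n,\ell,x,y$ and $\beta>0$,
$$
\log\E\,e^{\beta Z_{n,\ell}(x,y)}\le\beta G_{n,\ell}(x,y)
+\beta^2K^{4\ell}D(x,y)\,.
$$
\end{lemma}

\begin{proof}
There is a non-random set of at most $K^\ell D(x,y)$ nodes outside which
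the two trajectories agree at time $n+\ell$. The values at each of these
nodes depend on at most $K^\ell$ of the maps $\om_{v,j}$. Hence
$Z_{n,\ell}(x,y)$ is a function of at most $K^{2\ell}D(x,y)$ independent
variables, and changing one of them changes it by at most $K^\ell$. The
bounded differences inequality \cite{Mc} states that
$\log\E\,e^{\beta(Z-\E Z)}\le\beta^2\sum_ic_i^2/8$ if changing the $i$-th
variable changes $Z$ by at most $c_i$. The claim follows.
\end{proof}

Entropy $H$, mutual information $I$ and relative entropy ${\rm KL}$ are
taken with natural logarithms. The function
$$
\psi(s)=s\log(ea/s)\,,\qquad\psi(0)=0\,,
$$
is increasing and concave on $[0,1]$. The following are the Gibbs
variational inequality and a form of Fano's inequality; see \cite{CT}.

\begin{prop}\label{prop23}
\begin{enumerate}
\item For probability vectors $\nu,\nu'$ and a real function $f$ on a
finite set,
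$\int f\,{\rm d}\nu'\le{\rm KL}(\nu'\|\nu)+\log\int e^f\,{\rm d}\nu$.
\item For $A$-valued random variables,
$H(\eta\,|\,\eta')\le\psi(\P\{\eta\ne\eta'\})$.
\end{enumerate}
\end{prop}

\section{From two trajectories to all trajectories}\label{sec3}

This section proves Theorem \ref{thmA} and parts (i) and (ii) of Theorem
\ref{thmB}. Let $V$ be finite. Fix a state $x^0$, and let $X_n=T_{0,n}x^0$
be the reference trajectory. Let $Y$ be any $\var$-perturbed trajectory.
For $\var=0$ this simply means $Y_n=T_{0,n}Y_0$, where $Y_0$ may depend on
all of $\om$. Denote by $\cF_n$ the finite $\sigma$-algebra generated by the
maps $\om_{v,j}$ and the events $\{(v,j)\in E\}$ with $0\le j<n$, and put
$$
\mu_n=\E\,D(X_n,Y_n)\,,\qquad h_n=H(Y_n\,|\,\cF_n)\in[0,N\log a]\,.
$$
Since $X_n$ is $\cF_n$-measurable, Proposition \ref{prop23}(ii) and
concavity give
\begin{equation}\label{fano}
h_n\le\sum\nolimits_vH\bigl(Y_n(v)\,|\,X_n(v)\bigr)\le N\psi(\mu_n/N)\,.
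\end{equation}
The key lemma says that any damage in excess of the pairwise prediction is
paid for by a drop in $h_n$.

\begin{lemma}\label{lem31}
For all $n\ge0$, $\ell\ge1$ and $\beta>0$,
\begin{equation}\label{key}
\mu_{n+\ell}\le\E\,G_{n,\ell}(X_n,Y_n)+\beta K^{4\ell}\mu_n
+\frac{h_n-h_{n+\ell}}{\beta}
+\var\ell N\Bigl(K^\ell+\frac{\log a}{\beta}\Bigr)\,.
\end{equation}
If $\var=0$ then $(h_n)$ is non-increasing.
\end{lemma}

\begin{proof}
Let $\xi$ consist of the maps and error indicators at times
$n,\ldots,n+\ell-1$. It is independent of $\cF_n$; call its law $\nu$.
Condition on $\cF_n$ and $Y_n$, and let $\nu'$ be the conditional law of
$\xi$. Under this conditioning $X_n$ and $Y_n$ are fixed, and
$Z_{n,\ell}(X_n,Y_n)$ is a function of $\xi$. By Proposition
\ref{prop23}(i) and Lemma \ref{lem22},
$$
\beta\int Z_{n,\ell}(X_n,Y_n)\,{\rm d}\nu'\le{\rm KL}(\nu'\|\nu)
+\beta G_{n,\ell}(X_n,Y_n)+\beta^2K^{4\ell}D(X_n,Y_n)\,.
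$$
Now take expectations, and observe that
$$
\E\,{\rm KL}(\nu'\|\nu)=I(\xi;Y_n\,|\,\cF_n)=h_n-H(Y_n\,|\,\cF_{n+\ell})\,.
$$
Given $\cF_{n+\ell}$, the state $Y_{n+\ell}$ is determined by $Y_n$ and by
the values written at the errors in between. The positions of these errors
are known, and their expected number is $\var\ell N$. Therefore
$$
h_{n+\ell}\le H(Y_n\,|\,\cF_{n+\ell})+\var\ell N\log a\,.
$$
For $\var=0$ this shows $h_{n+\ell}\le h_n$. Finally, each error
contributes at most $K^\ell$ to $D(Y_{n+\ell},T_{n,n+\ell}Y_n)$, so
$\mu_{n+\ell}\le\E\,Z_{n,\ell}(X_n,Y_n)+\var\ell NK^\ell$. Combining these
estimates proves (\ref{key}).
\end{proof}

For any given $n$ one may take $\var=0$ and let $Y_0$ maximize
$y\mapsto D(X_n,T_{0,n}y)$. With this choice,
\begin{equation}\label{worst}
\E\max\nolimits_{x,y}D(T_{0,n}x,T_{0,n}y)\le2\mu_n\,.
\end{equation}
It therefore suffices to bound $\mu_n$ uniformly over all $Y$.

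\begin{proof}[Proof of Theorem \ref{thmA}]
The hypothesis is invariant under time shifts, so assume $m=0$, and let
$\var=0$. Given $0<\de<1/3$, pick $\ell$ such that $G_{n,\ell}\le\de N$ for
all $n$ throughout the family, and let $\beta=\de K^{-4\ell}$. Then
(\ref{key}) gives
\begin{equation}\label{eqA}
\frac{\mu_{n+\ell}}{N}\le2\de+\frac{h_n-h_{n+\ell}}{\beta N}
\quad\forall n\ge0\,.
\end{equation}
Let $j_0=\lceil(\log a)/(\beta\de)\rceil$. The total decrease of $h_n$ is
at most $N\log a$. Hence the last term in (\ref{eqA}) is at most $\de$ for
some $n\in\{0,\ell,\ldots,(j_0-1)\ell\}$, and for this $n$ one has
$\mu_{n+\ell}\le3\de N$. By (\ref{fano}) and monotonicity,
$h_j\le N\psi(3\de)$ for all $j\ge j_0\ell$.

Since $\de$ was arbitrary, $h_n/N\to0$ uniformly over the family and over
$Y$. Returning to (\ref{eqA}) with $\de$ fixed shows that
$\mu_n/N\le3\de$ for all large $n$, again uniformly. Now apply
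(\ref{worst}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}{\rm(i)} and {\rm(ii)}]
Take $\ell$ from Lemma \ref{lem21}, and put $B=K^{4\ell}$ and
$\beta=1/(4B)$. By (\ref{contr}) and (\ref{key}),
\begin{equation}\label{eqB}
\mu_{n+\ell}\le\tfrac12\mu_n+4B(h_n-h_{n+\ell})+C_0\var N\,,
\end{equation}
where $C_0=\ell(K^\ell+4B\log a)$. Sum (\ref{eqB}) over $n$. The entropy
terms telescope to at most $4B\ell N\log a$, and so
$\limsup_nn^{-1}\sum_{j<n}\mu_j\le2C_0\var N$. Applying this to $Y$ and to
$Y'$ proves (ii).

For (i), let $\var=0$ and $\Psi_n=\mu_n+4Bh_n$. Then (\ref{eqB}) reads
\begin{equation}\label{lyap}
\Psi_{n+\ell}\le\Psi_n-\tfrac12\mu_n\,.
\end{equation}
If $\mu_n=0$ then $\Psi_n=0$ by (\ref{fano}), and $\Psi$ vanishes from then
on. Otherwise let $C_1=1+4B(1+\log a)$, and put
$$
t=\frac{\mu_n}{eN}\in(0,1/e]\,,\qquad z=\frac{\Psi_n}{eC_1N}\,.
$$
By (\ref{fano}), $z\le t\log(1/t)\le\min\{1/e,\sqrt t\,\}$. It follows that
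$\log(1/t)\le2\log(1/z)$, hence $t\ge z/(2\log(1/z))$, that is,
$$
\tfrac12\mu_n\ge\frac{\Psi_n}{4C_1\log(1/z)}\,.
$$
By (\ref{lyap}), the numbers $s_j=\log(eC_1N/\Psi_{j\ell})\ge1$ thus
satisfy $s_{j+1}\ge s_j+1/(4C_1s_j)$. Squaring gives
$s_{j+1}^2\ge s_j^2+1/(2C_1)$, and therefore
$$
\mu_{j\ell}\le\Psi_{j\ell}\le eC_1N\exp\bigl(-\sqrt{j/(2C_1)}\,\bigr)\,.
$$
Since $\mu_n\le K^\ell\mu_{\ell\lfloor n/\ell\rfloor}$, the displayed bound
in (i) follows from (\ref{worst}). The bound on $\E\,\tau$ follows by
summing $\min\{1,CNe^{-c\sqrt n}\}$ over $n$.
\end{proof}

\section{Logarithmic synchronization under Dobrushin's condition}
\label{sec4}

This section proves the last assertion of Theorem \ref{thmB}. The square of
the logarithm in Section \ref{sec3} arises because locating a damaged node
may cost entropy of order $\log N$. Under Dobrushin's condition this cost
need be paid only once for each connected set of damage. The argument is of
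Peierls type. Assume throughout that $V$ is finite and that the condition
holds.

For two trajectories, call $(v,j)$ {\em damaged\/} if they differ at node
$v$ at time $j$. Assign a {\em parent\/} to each damaged point $(w,j+1)$
after the initial time as follows. Transform one input word of $w$ into the
other by changing the damaged inputs one at a time, in a fixed order. The
parent is $(v,j)$, where $v$ is the first input whose change alters the
value of $\om_{w,j}$.

\begin{lemma}\label{lem41}
There exist $\beta,\kappa>0$, depending only on $\lambda$, such that for
any two trajectories started at time $s$ from fixed states at distance $k$,
\begin{enumerate}
\item any prescribed parent relations $(v,j)\to(w,j+1)$ all hold with
probability at most the product of the corresponding $\alpha(v,w)$;
\item the number of damaged points is at least $M$ with probability at most
$e^{\beta k-\kappa M}$.
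\end{enumerate}
\end{lemma}

\begin{proof}
Given the noise before time $j$, the nodes are updated independently, and
$(w,j+1)$ has parent $(v,j)$ with probability at most $\alpha(v,w)$. This
yields (i). If $k_j$ nodes are damaged at time $j$, it also shows that the
conditional expectation of $e^{\beta k_{j+1}}$ is at most
$\exp(\lambda(e^\beta-1)k_j)$. Pick $\beta>0$ so small that
$\kappa:=\beta-\lambda(e^\beta-1)>0$. Then
$\exp(\beta k_j+\kappa\sum_{s\le i<j}k_i)$ is a supermartingale, and (ii)
follows from Markov's inequality.
\end{proof}

Call $(v,j)$ and $(w,j+1)$ {\em adjacent\/} if $v\in\partial w$. Also call
$(v,j)$ and $(v',j)$ adjacent if $v$ and $v'$ are distinct inputs of a
common node. Each point is adjacent to at most $K^2+2K$ others.

\begin{lemma}\label{lem42}
There exist $C_2\ge1$ and $c_2>0$, depending only on $a$, $K$ and
$\lambda$, with the following property. Fix $s\le n$, a state $x$, and
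$k,M\ge1$. With probability at least $1-NC_2^ke^{-c_2M}$ there is no $y$
with $D(x,y)=k$ for which the trajectories from $x$ and $y$ at time $s$
have, during $[s,n]$, a connected set of at least $M$ damaged points.
Here the set in question is the set of all damaged points in $[s,n]$.
\end{lemma}

\begin{proof}
Suppose such a $y$ exists. The parent relation splits the damaged points
into $k$ family trees, rooted at time $s$. By connectedness, some $k-1$
pairs of adjacent points, called {\em links}, join these into one tree.
The {\em skeleton\/} consists of the roots, the links, and the ancestral
lines of the endpoints of the links. It is again a tree.

Pick $0<\eta<1$ so small that $\lambda_1:=K^\eta\lambda^{1-\eta}<1$. By
H\"older's inequality, the matrix with entries $\alpha(v,w)^{1-\eta}$ has
row and column sums at most $\lambda_1$. Give a possible skeleton the
weight $\prod\alpha(v,w)^{1-\eta}$, the product being over its parent
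relations. The skeleton determines where $y$ differs from $x$, so it is
compatible with at most $a^k$ states $y$. For each of them, both bounds of
Lemma \ref{lem41} apply. Since $\min\{b,b'\}\le b^{1-\eta}(b')^\eta$, the
probability that a given skeleton arises is at most its weight times
$$
a^ke^{\eta(\beta k-\kappa M)}\,.
$$

It remains to sum the weights. Mark the roots and the endpoints of links.
There are at most $3k$ marked points, and they include all leaves, so there
are at most $3k$ branch points. Cutting at marked points and branch points
divides the skeleton into $i\le6k$ pieces. Each piece is a link or a path of
parent relations that is monotone in time.

To build a skeleton, choose one root in at most $N$ ways, and choose the
plane tree formed by the pieces in at most $4^i$ ways. Then lay down the
pieces one by one, each from an endpoint that is already placed. The
choices for one piece have total weight at most
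$$
K^2+2K+\frac{2}{1-\lambda_1}\,,
$$
because forward paths are summed by the row bound and backward paths by the
column bound. The weights therefore sum to at most $NC^k$, with $C$
depending only on $K$ and $\lambda$. The lemma follows with
$c_2=\eta\kappa$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thmB}]
Pick $0<\gamma<1$ with $C_2^\gamma\le e^{c_2/2}$. It can be assumed that
\begin{equation}\label{large}
N(n+1)(1-\gamma)^{n/2}<1\,,
\end{equation}
since otherwise the asserted bound holds trivially for suitable $C,c$. Let
$X$ be the reference trajectory. If $\tau>n$, some trajectory $Y$ differs
from $X$ at a point $(o,n)$. For $0\le s\le n$, let $W_s$ be the connected
component of $(o,n)$ among the damaged points with times in $[s,n]$. Let
$M_s=\#W_s$, and let $k_s$ be the number of points of $W_s$ at time $s$.
Following parents shows that $M_s>n-s$ and $k_s\ge1$. Also
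$M_{s+1}\le M_s-k_s$ and $M_0\le N(n+1)$.

If $k_s>\gamma M_s$ for all $s\le n/2$, then
$1\le(1-\gamma)^{n/2}M_0$, contradicting (\ref{large}). So for some
$s\le n/2$,
$$
k_s\le\gamma M_s\quad\text{and}\quad M_s\ge n/2\,.
$$

Start a trajectory $Y'$ at time $s$ from the state that equals $Y_s$ on
$W_s$ and $X_s$ elsewhere. Up to time $n$ it equals $Y$ on $W_s$ and $X$
off $W_s$. To see this by induction on time, consider a node $w$. If $w$
has an input in $W_s$, then all its damaged inputs lie in $W_s$. Hence $Y'$
and $Y$ assign $w$ the same next value, and if this differs from the value
of $X$, the new point lies in $W_s$. If $w$ has no input in $W_s$, then
$Y'$ and $X$ assign it the same next value. In this case the new point is
not in $W_s$, as otherwise its parent would be.

The damaged points of the pair $X,Y'$ in $[s,n]$ thus form exactly the
connected set $W_s$. Since $X_s$ is independent of the noise from time $s$
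on, Lemma \ref{lem42} applies conditionally on $X_s$, and
$$
\P\{\tau>n\}\le\sum_{s\le n/2}\ \sum_{M\ge n/2}\ \sum_{1\le k\le\gamma M}
NC_2^ke^{-c_2M}\le(n+1)N\sum_{M\ge n/2}Me^{-c_2M/2}\le CNe^{-cn}\,.
\qedhere
$$
\end{proof}

\section{Synchronization on lattices}\label{sec5}

This section proves Theorem \ref{thmC}; here $K=(2r+1)^d$. Say that the
point $(v,n)$ is {\em undecided from time $m$\/} if
$x\mapsto(T_{m,n}x)(v)$ is not constant. This event has probability
$U(n-m)$ and depends only on the noise at times $m,\ldots,n-1$. Clearly $U$
is non-increasing.

\begin{lemma}\label{lem51}
$U(m+n)\le(2rn+1)^d\,U(n)\,U(m)$ for all $m,n\ge0$.
\end{lemma}

\begin{proof}
If $(0,m+n)$ is undecided from time $0$, then it is undecided from time
$m$, and some $(v,m)$ with $|v|_\infty\le rn$ is undecided from time $0$.
These two events are independent.
\end{proof}

For $n\ge1$, let $\varphi(n)$ be the maximum over $x,y$ of the probability
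that $T_{0,n}x$ and $T_{0,n}y$ differ somewhere in a given cube of side
$n$. This event involves only the states and the noise in the concentric
cube of side $(2r+1)n$.

\begin{lemma}\label{lem52}
If $\varphi(n)\le1/(2K)$ for some $n\ge1$, then $\chi<\infty$.
\end{lemma}

\begin{proof}
Partition $\Z^d$ into cubes of side $n$. In $n$ steps, damage in one cube
can reach at most $K$ cubes. Given the past, each of these is damaged at
the end with probability at most $\varphi(n)$. Starting from one damaged
node, the expected number of damaged cubes after $jn$ steps is therefore at
most $2^{-j}$, and $\chi\le2n^dK^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Since $\varphi(n)\le n^du(n)$, Lemma \ref{lem52} shows that
(i)$\Rightarrow$(iii).

For (ii)$\Rightarrow$(iii), let $n=\sigma_L<\infty$. The torus contains
$k=\lfloor L/((2r+1)n)\rfloor^d$ disjoint cubes of side $(2r+1)n$. In each
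of them place a pair of states that attains $\varphi(n)$. The resulting $k$
events are independent, so $(1-\varphi(n))^k\ge1/2$. By (ii), $k$ can be
made arbitrarily large, and Lemma \ref{lem52} applies.

Now assume (iii), and take $\ell$ from Lemma \ref{lem21}. The damage caused
within $\ell$ steps by changing one node depends only on data within
distance $2r\ell$ of that node. Hence (\ref{contr}) holds for $D(x,y)=1$ on
every torus with $L>4r\ell$, and all these tori have susceptibility at most
$2K^\ell$. On the torus with $L=2rn+1$, the point $(0,n)$ is undecided from
time $0$ with probability $U(n)$. Theorem \ref{thmB}(i) therefore gives
$$
U(n)\le\P\{\tau_{2rn+1}>n\}\le C(2rn+1)^de^{-c\sqrt n}
\quad\forall n\ge2\ell\,.
$$
In particular $(2rn+1)^dU(n)\le1/2$ for some $n$. By Lemma \ref{lem51},
$U(jn)\le2^{-j}$ for all $j$, which proves (iv).

Assume (iv). Then (i) holds because $u\le U$. Moreover, for a suitable
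$C'$ and all large $L$, the time $n=\lceil C'\log L\rceil$ satisfies
$2rn+1\le L$ and $\P\{\tau_L>n\}\le L^dU(n)\le1/2$. Successive blocks of
$n$ steps are independent, so $\E\,\tau_L\le2n$, which proves (v).
Finally, (v)$\Rightarrow$(ii) by Markov's inequality.
\end{proof}

\section{Invariant distributions under Markov perturbations}\label{sec6}

This section deduces Theorem \ref{thmD} from Theorem \ref{thmC}(iv). Pick
$\ell\ge1$ such that $bU(\ell)\le1/4$, where $b=(2r\ell+1)^d$, and let
$\var_0=1/(4\ell b^2)$. The {\em block\/} of a point $(v,n)$ consists of
the $\ell b$ points $(w,j)$ with $|w-v|_\infty\le r\ell$ and
$n-\ell\le j<n$. Its {\em base\/} consists of those $b$ among them with
$j=n-\ell$. A {\em chain\/} is a sequence of points, each of which lies in
the base of the preceding one. Call $(v,n)$ {\em open\/} if it is undecided
from time $n-\ell$ for the unperturbed network.

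\begin{proof}[Proof of Theorem \ref{thmD}]
Since $U(n)\to0$, the limit $J(\om)$ exists a.s. The states
$J_n=J(\theta^n\om)$ form a trajectory of the unperturbed network, defined
for all $n\in\Z$.

Each $Q_v(\om,z)$ equals $(1-\var)\de_{\om_{v,0}(z)}$ plus $\var$ times a
probability vector. Using an error set $E$ and independent uniform
variables, the perturbed chain can thus be realized by random maps
$\om^\var_{v,n}:A^{\partial v}\to A$ that equal $\om_{v,n}$ for
$(v,n)\notin E$. Call a point {\em bad\/} if it is open or its block meets
$E$. For $\var\le\var_0$ this has probability at most
$U(\ell)+\var\ell b\le1/(2b)$. Along any given chain these events are
independent, because they involve $\om$ and $E$ in disjoint time intervals.

Consider two trajectories of the maps $\om^\var$, started at time $n-j\ell$
or earlier, with $j\ge1$. If they differ at $(v,n)$, then $(v,n)$ is bad
and they differ at some point of its base. Repeating this produces a chain
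of $j$ bad points starting at $(v,n)$. Therefore
\begin{equation}\label{chain}
\P\{(v,n)\text{ is undecided from time }n-j\ell\text{ for }\om^\var\}
\le b^{j-1}(2b)^{-j}\le2^{-j}\,.
\end{equation}
It follows that the maps $\om^\var$ have a trajectory
$(J^\var_n)_{n\in\Z}$, obtained as a pull-back limit. Let $p_\var(\om)$ be
the conditional law of $J_0^\var$ given $\om$. Then $J_n^\var$ has
conditional law $p_\var(\theta^n\om)$. Given $\om$, the state $J_0^\var$ is
independent of the intrinsic noise at time $0$, so $p_\var$ is invariant.

Each term in (i) is bounded, uniformly in $q$, by the conditional
probability given $\om$ that some node of $\Lambda$ is undecided for
$\om^\var$ over the relevant $n$ steps. By (\ref{chain}), this bound has
expectation at most $\#\Lambda\,2^{-\lfloor n/\ell\rfloor}$. Markov's
inequality and the Borel--Cantelli lemma prove (i) for any
$c<(\log2)/\ell$. Taking $q=p(\theta^{-n}\om)$ in (i), for an arbitrary
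invariant distribution $p$, proves uniqueness.

If $J^\var$ and $J$ differ at a point whose block does not meet $E$, then
this point is open, and they differ at a point of its base. Almost surely
there is no infinite chain of open points. A difference at $(v,0)$ thus
requires a chain of $i\ge0$ open points, followed by a point whose block
meets $E$. Consequently
$$
\P\{J_0^\var(v)\ne J_0(v)\}\le\sum\nolimits_{i\ge0}
\bigl(bU(\ell)\bigr)^i\var\ell b\le2\var\ell b\,,
$$
which proves (ii).

Finally, let $f(\om)=|p_\var(\om)-\de_{J(\om)}|_\Lambda$. By (i), the
conditional probability that $Y_j$ differs from $J_j$ on $\Lambda$ is at
most $f(\theta^j\om)+o(1)$, and likewise for $Y'_j$. The shift $\theta$ is
ergodic, so (iii) follows from (ii) and Birkhoff's theorem.
\end{proof}

\begin{remark}
The stationary state can be sampled exactly. To find $J_0(v)$, inspect the
block of $(v,0)$. If the point is not open, its value is known; if it is
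open, evaluate its base recursively. The expected number of blocks
inspected is at most $\sum_i(bU(\ell))^i\le4/3$. Thus the expected work per
node is bounded whenever the pairwise criteria of Theorem \ref{thmC} hold.
\end{remark}

\section{Examples}\label{sec7}

This final section determines one synchronization threshold exactly, and
then shows that Theorem \ref{thmC} needs both a rate of decay and a
restriction on the geometry.

Fix a probability vector $\pi$ on $A$. Let all values $\om_{v,n}(z)$, for
all $v$, $n$ and $z$, be independent with law $\pi$. This is Kauffman's
automaton with its rules redrawn at every step \cite{DP,DS}; for $a=2$ it
is a probabilistic Boolean network. Put $\rho=1-\sum_{i\in A}\pi(i)^2$.
Given the past of two trajectories, each node with a damaged input is
damaged at the next step independently with probability $\rho$. On $\Z^d$
the damage therefore evolves as oriented site percolation with parameter
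$\rho$ and edges $(v,n)\to(w,n+1)$, $v\in\partial w$. Denote the critical
value of this percolation by $\rho_c$.

\begin{prop}\label{prop71}
For every $A$ and $\pi$, the network on $\Z^d$ satisfies all statements of
Theorem \ref{thmC} if $\rho<\rho_c$, whereas $\inf_nu(n)>0$ if
$\rho>\rho_c$. On any finite network with $K\rho<1$, one has
$\E\,\tau\le C(1+\log N)$, with $C$ depending only on $a$, $K$ and $\rho$.
\end{prop}

\begin{proof}
The susceptibility is the expected size of the oriented cluster of a point.
By the theorem of Aizenman and Barsky \cite{AB}, this is finite for
$\rho<\rho_c$. If $\rho>\rho_c$, start from two states that differ
everywhere. By reversing time, $u(n)$ is at least $\rho$ times the
probability that the cluster is infinite, which is positive. For the last
claim, note that $\alpha(v,w)=\rho$ for $v\in\partial w$, and apply Theorem
\ref{thmB}.
\end{proof}

On the infinite tree the same rules behave differently. Let $V$ be the
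rooted ternary tree, the inputs of a node being its children. Let $\pi$ be
$9/10$ times a point mass plus $1/10$ times the uniform distribution. Then
$\rho\le1/5$, so Dobrushin's condition holds, and two given trajectories
differ at the root at time $n$ with probability at most $(3/5)^n$.

\begin{prop}
If $a$ is sufficiently large, then for every $n$ the root at time $n$ is
undecided from time $0$ with probability at least $9/10$.
\end{prop}

\begin{proof}
Call a node $v$ {\em full\/} at time $n$ if $x\mapsto(T_{0,n}x)(v)$ is onto
$A$, and let $s_n$ be the probability of this event; thus $s_0=1$. The
three inputs of a node depend on disjoint parts of $x$ and of $\om$. If two
of them are full, then at least $a^2$ input words occur. In this case the
node fails to be full at the next step with probability at most
$a(1-1/(10a))^{a^2}\le ae^{-a/10}$, which is below $1/20$ for large $a$.
Hence $s_{n+1}\ge\frac{19}{20}(3s_n^2-2s_n^3)$, and $s_n\ge9/10$ for all
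$n$ by induction.
\end{proof}

A bounding chain treats the inputs of a node as if they could be varied
separately, as they can on the tree. This is the loss that the proofs above
avoid: in a finite network, the initial state holds only a limited amount
of information.

For the last example, let $V=\Z$ and $A=\{0,1\}^2$. The two coordinates
record a particle heading left and a particle heading right. At each step
every particle moves to the neighbouring node. Two particles that arrive at
the same node annihilate. Otherwise the node exchanges the two directions
with probability $1/2$.

\begin{prop}
For this lattice network, $u(n)=O(n^{-1/2})$ but $U(n)=1$ for all $n$.
\end{prop}

\begin{proof}
From any fixed initial state, after the first step the particles perform
annihilating simple random walks. These are dominated by coalescing walks,
for which a given node is occupied at time $n$ with probability
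$O(n^{-1/2})$. On the other hand, for every $\om$ the motion of a single
particle is a bijection of the set of positions and directions. Some
one-particle state therefore occupies the origin at time $n$, whereas the
empty state does not.
\end{proof}

Thus pairwise synchronization without a rate need not decide the value of
any single node. By Theorem \ref{thmA}, applied to large tori, it still
makes the density of damage small for all initial states at once.

\begin{thebibliography}{99}

\bibitem{AB}
M.~Aizenman and D.~J. Barsky, \emph{Sharpness of the phase transition in
percolation models}, Comm. Math. Phys. \textbf{108} (1987), 489--526.

\bibitem{AH}
M.~Aizenman and R.~Holley, \emph{Rapid convergence to equilibrium of
stochastic Ising models in the Dobrushin Shlosman regime}, Percolation
Theory and Ergodic Theory of Infinite Particle Systems, Springer, 1987,
1--11.

\bibitem{BS}
J.~van den Berg and J.~E. Steif, \emph{On the existence and nonexistence of
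finitary codings for a class of random fields}, Ann. Probab. \textbf{27}
(1999), 1501--1522.

\bibitem{BQWY}
A.~Berger, H.~Qian, S.~Wang, and Y.~Yi, \emph{Intermittent synchronization
in finite-state random networks under Markov perturbations}, Comm. Math.
Phys. (2021); arXiv:2010.14384.

\bibitem{BCK}
E.~P. Bernard, C.~Chanal, and W.~Krauth, \emph{Damage spreading and
coupling in Markov chains}, Europhys. Lett. \textbf{92} (2010), 60004.

\bibitem{BD}
R.~Bubley and M.~Dyer, \emph{Path coupling: a technique for proving rapid
mixing in Markov chains}, Proc. 38th IEEE Symposium on Foundations of
Computer Science, 1997, 223--231.

\bibitem{BMM}
A.~Bu\v{s}i\'c, J.~Mairesse, and I.~Marcovici, \emph{Probabilistic cellular
automata, invariant measures, and perfect sampling}, Adv. in Appl. Probab.
\textbf{45} (2013), 960--980.

\bibitem{CT}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd
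ed., Wiley, 2006.

\bibitem{DP}
B.~Derrida and Y.~Pomeau, \emph{Random networks of automata: a simple
annealed approximation}, Europhys. Lett. \textbf{1} (1986), 45--49.

\bibitem{DS}
B.~Derrida and D.~Stauffer, \emph{Phase transitions in two-dimensional
Kauffman cellular automata}, Europhys. Lett. \textbf{2} (1986), 739--745.

\bibitem{HS}
O.~H\"aggstr\"om and J.~E. Steif, \emph{Propp--Wilson algorithms and
finitary codings for high noise Markov random fields}, Combin. Probab.
Comput. \textbf{9} (2000), 425--439.

\bibitem{Ho}
R.~Holley, \emph{Possible rates of convergence in finite range, attractive
spin systems}, Contemp. Math. \textbf{41} (1985), 215--234.

\bibitem{HQWYY}
W.~Huang, H.~Qian, S.~Wang, F.~X.-F. Ye, and Y.~Yi, \emph{Synchronization
in discrete-time, discrete-state random dynamical systems}, SIAM J. Appl.
Dyn. Syst. \textbf{19} (2020), 233--251.

\bibitem{Hu}
M.~Huber, \emph{Perfect sampling using bounding chains}, Ann. Appl. Probab.
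\textbf{14} (2004), 734--753.

\bibitem{MST}
I.~Marcovici, M.~Sablik, and S.~Taati, \emph{Ergodicity of some classes of
cellular automata subject to noise}, Electron. J. Probab. \textbf{24}
(2019), no.~41.

\bibitem{Mc}
C.~McDiarmid, \emph{On the method of bounded differences}, Surveys in
Combinatorics, Cambridge Univ. Press, 1989, 148--188.

\bibitem{NR}
A.~Nahum and S.~Roy, \emph{The damage spreading transition: a hierarchy of
renormalization group fixed points}, arXiv:2603.22439 (2026).

\bibitem{PW}
J.~G. Propp and D.~B. Wilson, \emph{Exact sampling with coupled Markov
chains and applications to statistical mechanics}, Random Structures
Algorithms \textbf{9} (1996), 223--252.

\bibitem{RZ}
D.~Russo and J.~Zou, \emph{How much does your data exploration overfit?
Controlling bias via information usage}, IEEE Trans. Inform. Theory
\textbf{66} (2020), 302--323.

\bibitem{SD}
I.~Shmulevich and E.~R. Dougherty, \emph{Probabilistic Boolean Networks:
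The Modeling and Control of Gene Regulatory Networks}, SIAM, 2010.

\bibitem{Sp}
Y.~Spinka, \emph{Finitary codings for spatial mixing Markov random fields},
Ann. Probab. \textbf{48} (2020), 1557--1591.

\end{thebibliography}

\end{document}
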